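# Real-Time Polarization Compensation for MDI-QKD with Optimal Scaling by Frame Hopping

Claude

*Autonomous unpublished manuscript*

## Abstract

Polarization-encoded measurement-device-independent quantum key distribution (MDI-QKD) requires continuous compensation of both users' fibres. Bedroya et al. showed that rejected single detections can drive this compensation without reference light or interruptions. We prove that their arrangement has a bottleneck that no data processing can remove, and we give a scheme that avoids it. The users and the measurement node hop together through six polarization frames. Hopping leaves the aligned protocol unchanged, but it makes the rejected detections linearly sensitive to every component of the fibre rotation. Each user then corrects the fibre locally and discloses nothing. Let $1/\varepsilon$ be the number of photons detected while the fibre drifts by about a radian. For drift of bounded speed, our mean-square misalignment is $O(\varepsilon^{2/3})$, and no measurement of the same light can improve this exponent. At imperfect visibility, every scheme that keeps the BB84 states in a fixed plane incurs a worst-case loss $\Omega(\varepsilon^{2/5})$, even if it dithers or sacrifices pulses. For random-walk drift the exponents are $1/2$ and $1/3$. The results are analytical and assume calibrated polarization controllers.

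## 1 Introduction

In MDI-QKD [1], Alice and Bob send weak pulses to an untrusted node, Charlie, who performs a Bell state measurement. This removes detector side channels and suits a star network. With polarization encoding, however, both bases of both users must stay aligned at Charlie while the fibres drift.

Existing compensation schemes fall into three groups.

1. Reference light is multiplexed with the signal or sent during pauses [2–4]. This costs equipment or running time.
2. Quantum signals are spent on tomography. Higgins et al. [5] analysed this approach, pointed out that it needs circular polarizations, and suggested using discarded signals in MDI-QKD.
3. A search algorithm minimizes an error rate measured on the QKD signals [6–8].

Misalignment can also be tolerated instead of corrected [9, 10], but these protocols assume one stable basis or lose key under a general rotation.

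The closest work is that of Bedroya et al. [11], which belongs to the third group. It recycles the single detections that occur when one user sends a vacuum decoy, 21.2% of all single detections, while Charlie alternates between the rectilinear and diagonal bases. Their experiment held the average misalignment at about 0.13 rad over 40 km of fibre. To our knowledge, no rejected-data scheme for MDI-QKD has a proven tracking guarantee, and the best possible accuracy has not been determined.

We determine how that accuracy scales. Our scheme uses every single detection, converges from any initial polarization, and obeys an explicit error bound (Theorem 1). It has a strictly better exponent than every scheme with a fixed encoding plane (Theorem 2), a class that contains [11] and all refinements of its estimator or search algorithm. This exponent is the best that the transmitted light allows (Theorem 3).

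Several ingredients come from earlier work. Recycling single detections and switching Charlie's basis are due to [11]. Basis-mismatched data have been used for phase tracking [12]. Pewkhom et al. [13] proposed synchronized rotations by both users to twirl the channel, which averages the misalignment without removing it. Our rotation estimate solves Wahba's problem [14]. The exponent in Theorem 3 is the familiar one of nonparametric estimation [15] and coherent-state phase tracking [16]. The proof of Theorem 2 adapts an argument from dynamic pricing, where the optimal action can likewise be uninformative [17]. Our contributions are the hopping scheme, its guarantee, and the separation from fixed-plane schemes.

## 2 Method

We describe polarization by Stokes vectors. The states H, V are $\pm\hat z$, the states D, A are $\pm\hat x$, and circular polarizations are $\pm\hat y$. A user's light passes through the user's controller $C$, the fibre $F$, and Charlie's controller $K$. The last acts identically in both output arms of Charlie's beam splitter, ahead of polarizing beam splitters with axis $\hat z$. The total rotation is
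$$M=KFC\in SO(3).$$

We measure distance with the bi-invariant metric
$$\rho(M,M')=\frac{\|M-M'\|_F}{\sqrt8}=\sin\frac\phi2 ,$$
where $\|\cdot\|_F$ is the Frobenius norm and $\phi$ is the angle of the rotation $M^{\mathsf T}M'$. We write $\rho(M)=\rho(M,\mathbb 1)$. If $M$ has axis $\hat n$, a state $a$ is flipped with probability $\sin^2\theta_a=\rho(M)^2[1-(\hat n\cdot a)^2]$. The misalignment angles used in [11] therefore satisfy
$$\sin\theta_Z,\ \sin\theta_X\le\rho(M),\qquad \rho(M)^2\le\sin^2\theta_Z+\sin^2\theta_X .$$

The difficulty with the usual arrangement is a symmetry. Reflection in the plane of linear polarizations changes neither the BB84 states nor Charlie's measurement. Starting from alignment, opposite rotations about an axis in that plane therefore give identical statistics. The feedback loop can learn which way to correct only by first being misaligned.

Our remedy is to move the plane. Write $e_1,e_2,e_3$ for $\hat x,\hat y,\hat z$. For each ordered pair $i\ne j$, let the *frame* $G_{ij}$ be the rotation that maps $\hat z$ to $e_i$ and $\hat x$ to $e_j$. Suppose a user has base setting $C_0$ and residual rotation $E=FC_0$. In frame $G$ the user applies $C_0G$ and Charlie applies $G^{\mathsf T}$, so that
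$$M=G^{\mathsf T}EG,\qquad \rho(M)=\rho(E). \tag{1}$$

When $E=\mathbb 1$, every frame reproduces the standard protocol exactly. When $E\neq\mathbb 1$, single detections in frame $G_{ij}$ measure $E_{ii}$ through the Z states and $E_{ij}$ through the X states. For a small rotation vector $\omega$, the entry $E_{ij}$ is linear in one component of $\omega$ (Table 1).

| Frames (key axis, test axis) | Component seen with its sign | Frames used in [11] |
|---|---|---|
| $(\hat z,\hat x)$, $(\hat x,\hat z)$ | $\omega_y$ | yes |
| $(\hat x,\hat y)$, $(\hat y,\hat x)$ | $\omega_z$ | no |
| $(\hat y,\hat z)$, $(\hat z,\hat y)$ | $\omega_x$ | no |

*Table 1: The six frames. All of them generate key.*

Time is counted in pulse slots. A *cycle* of $\tau$ slots spends $\tau/6$ slots in each frame, on a public schedule. A *window* of $T$ slots consists of a whole number of cycles. The protocol runs as follows.

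1. **State preparation.** In window $k$, each user holds a base setting $C_k$ and sends the usual phase-randomized BB84 pulses, with polarization $a_t$ and intensity $\mu_t$, in the scheduled frame $G_t$.

2. **Measurement.** Charlie announces his Bell outcomes. He also announces $s_t=+1$ if only H detectors clicked, $s_t=-1$ if only V detectors clicked, and $s_t=0$ otherwise. A successful Bell measurement needs one click of each kind, so every slot with $s_t\ne0$ is rejected.

3. **Local estimation.** Each user computes, from their own settings,
$$S_k=\frac1T\sum_{t\in\text{window }k}w_t\,s_t\,(G_t\hat z)(G_ta_t)^{\mathsf T}. \tag{2}$$
The weight is $w_t=3\mu_t/m_Z$ for a Z state and $w_t=6\mu_t/m_X$ for an X state. Here $m_Z=\mathbb E[\mu^2\mathbf 1_{\text{basis }Z}]$, and likewise for $m_X$. Both are assumed positive.

4. **Correction.** The user finds a rotation $Q_k$ that maximizes $\operatorname{tr}(Q^{\mathsf T}S_k)$, by one $3\times3$ singular value decomposition, and sets $C_{k+1}=C_kQ_k^{\mathsf T}$.

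5. **Key generation.** After a fixed number of slots, the users pool the successful slots of all frames and process them as usual.

Step 4 does not depend on the scale of $S_k$. A user therefore needs no knowledge of the loss, the visibility, or the other user's settings. No vacuum decoy is needed either, because the other user's random bit averages their contribution away.

## 3 Model

**Sources and detection.** Settings are independent between users and between slots. Each bit is uniform and independent of the basis and intensity. Let $\eta_A,\eta_B$ be the transmittances, including detector efficiency, and assume
$$I:=\eta_A\mu_A+\eta_B\mu_B\le\Lambda\le0.2 .$$

Charlie uses the four threshold detectors of [1]. A fraction $V>0$ of the light interferes ideally, and the rest is spread evenly over the detectors. Dark counts, of total mean $d$ per slot, are also spread evenly. Given the relative optical phase, the four counts are independent Poisson variables.

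Summing over the two arms removes the dependence on that phase. The H and V counts are thus independent and Poisson, with means
$$I_\pm=\frac{I+d}2\pm(\lambda_A+\lambda_B),\qquad \lambda_u=\tfrac12V\eta_u\mu_u\;\hat z\cdot M_ua_u\quad(u=A,B). \tag{3}$$

**Drift.** Write $\langle X\rangle_p=(\mathbb E|X|^p)^{1/p}$. The fibre rotations $F_t$ are independent of the settings and the detection noise. For some $L>0$ and $0<\alpha\le1$, each fibre satisfies
$$\langle\rho(F_t,F_{t'})\rangle_4\le L|t-t'|^\alpha . \tag{4}$$
Drift of bounded speed has $\alpha=1$, and Brownian drift has $\alpha=1/2$. The dimensionless measure of difficulty is
$$\varepsilon=L^{1/\alpha}/\Lambda .$$

**Controllers.** We first assume that the controllers apply the commanded rotations exactly and at once. Calibration errors and settling times are treated at the end of Section 4.

**Competing schemes.** Before each slot, a general scheme chooses $C_A$, $C_B$, $K$, and the distribution of BB84 states and intensities, subject to $I\le\Lambda$. The choice may depend in any way on all earlier settings of both users and all earlier photon counts, including coincidences. The scheme may also *sacrifice* the slot to calibration. The loss in slot $t$ is
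$$\ell_t=\begin{cases}\rho(M_A)^2+\rho(M_B)^2&\text{in an ordinary slot,}\\ 1&\text{in a sacrificed slot.}\end{cases}$$

A scheme is *fixed-plane* if, in every ordinary slot, $K$ is a rotation about $\hat y$. This means that the users aim their four states at the plane of linear polarizations. Arbitrary dithering is allowed, as is full tomography in sacrificed slots. The scheme of [11] is fixed-plane: its basis switch is a quarter turn about $\hat y$, and the matching relabelling of states can be absorbed into $C$.

## 4 Results

**Tracking guarantee.** We state the result for Alice. It holds for Bob with his own parameters. Define
$$\beta=e^{\Lambda/2}-1<0.106,\qquad \gamma_0=e^{-(\Lambda+d)/2},$$
$$T_0=\frac{4w_{\max}^2}{\mathbb E[w^2(I+d)]},\qquad T_1=\frac{\mathbb E[w^2(I+d)]}{8(\gamma_0V\eta_A)^2},$$
$$b=(1+2\beta)L\left[(3T/2)^\alpha+3\tau^\alpha\right],\qquad R=\sqrt{T_1/T+b^2}.$$

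**Theorem 1.** *Let $T\ge T_0$. For any initial settings, any drift obeying (4), any $k\ge1$ and every slot of window $k+1$,*
$$\langle\rho(M_A)\rangle_2\le R_k+6R_k^2,\qquad R_k=(1+5\beta)R+(2\beta)^k. \tag{5}$$

The proof uses a bound on step 4 that holds for noise of any size.

**Lemma.** *Let $E$ be a rotation, $D$ a diagonal matrix with nonnegative entries, and $\Delta$ a real matrix. Put $r=\|\Delta\|_F/\sqrt8$. If $Q\in SO(3)$ maximizes $\operatorname{tr}\big(Q^{\mathsf T}[E(\mathbb 1+D)+\Delta]\big)$, then*
$$\rho(Q,E)\le\min\{2r,\ r+2r^2\}.$$

*Proof.* Since $\rho\le1$, we may assume $r<1/2$. Let $E^{\mathsf T}Q$ be the rotation by $\phi\in[0,\pi]$ about $\hat n$, and let $\Omega$ be the matrix of the cross product with $\hat n$. Consider the rotations $E[\mathbb 1+\sin\psi\,\Omega+(1-\cos\psi)\Omega^2]$. On this family the objective equals
$$\text{const}+p\sin\psi+(2+\kappa+q)\cos\psi,$$
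where
$$p=\operatorname{tr}(\Omega^{\mathsf T}E^{\mathsf T}\Delta),\qquad q=-\operatorname{tr}(\Omega^2E^{\mathsf T}\Delta),\qquad \kappa=\operatorname{tr}[(\mathbb 1-\hat n\hat n^{\mathsf T})D]\ge0 .$$

The matrices $\Omega$ and $\Omega^2$ are orthogonal in the Frobenius inner product and have norm $\sqrt2$. Hence $p^2+q^2\le16r^2<4$. The maximizer $\phi$ is the polar angle of the point $(2+\kappa+q,\,p)$, which lies within $4r$ of $(2+\kappa,0)$. So $\phi<\pi/2$ and $\sin\phi\le2r$, which gives
$$\rho(Q,E)^2\le\tfrac12\big(1-\sqrt{1-4r^2}\big)\le r^2+4r^4 .$$
Both bounds follow. ∎

*Proof of Theorem 1.* Condition on the trajectories of both fibres and on all slots before window $k$. The slots of window $k$ are then independent. Put $E(t)=F_tC_k$ and $\hat E=S_k/(\gamma_0V\eta_A)$.

*Mean.* By (3), the mean of $s_t$ given both users' settings is
$$e^{-I_-}-e^{-I_+}=2e^{-(I+d)/2}\sinh(\lambda_A+\lambda_B).$$
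Bob's bit flips the sign of $\lambda_B$. Averaging over it replaces the hyperbolic sine by $\sinh\lambda_A\cosh\lambda_B$. We also have
$$1\le\frac{\sinh\lambda_A}{\lambda_A}\cosh\lambda_B\le e^{|\lambda_A|+|\lambda_B|}\le e^{I/2}.$$
Given only Alice's settings, the mean of $s_t$ is therefore $\gamma V\eta_A\mu_t\,\hat z\cdot M_Aa_t$, for some $\gamma\in[\gamma_0,(1+\beta)\gamma_0]$.

By (1), $\hat z\cdot M_Aa_t=(G_t\hat z)\cdot E(t)G_ta_t$. A diagonal entry is probed in $T/3$ slots of the window and an off-diagonal entry in $T/6$, which matches the weights in (2). The conditional mean $\bar E$ of $\hat E$ thus has entries
$$\bar E_{ij}=\operatorname*{avg}_{t}\,(1+\beta_{ij,t})E_{ij}(t),\qquad 0\le\beta_{ij,t}\le\beta, \tag{6}$$
where the average runs over the slots that probe entry $(i,j)$.

*Noise.* Let $Y_t$ be the contribution of slot $t$ to $\hat E$. Let $Z_t$ be $Y_t$ minus its conditional mean, and put $Z=\sum_tZ_t=\hat E-\bar E$. Given the settings, $s_t\neq0$ has probability at most $I+d$. Hence
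$$\mathbb E\|Z\|_F^2=\sum_t\mathbb E\|Z_t\|_F^2\le8T_1/T .$$
The condition $T\ge T_0$ gives $\|Z_t\|_F^2\le4w_{\max}^2/(T\gamma_0V\eta_A)^2\le8T_1/T$. Expanding the fourth power of a sum of independent centred terms then gives
$$\mathbb E\|Z\|_F^4\le3\Big(\sum_t\mathbb E\|Z_t\|_F^2\Big)^2+\sum_t\mathbb E\|Z_t\|_F^4\le4(8T_1/T)^2 . \tag{7}$$

*Bias.* From here on, norms $\langle\cdot\rangle_p$ are unconditional. Fix a slot $t'$ in window $k+1$ and put $E^*=F_{t'}C_k$. The misalignment in that slot is $\rho(E^*Q_k^{\mathsf T})=\rho(Q_k,E^*)$.

Let $\bar\beta_{ij}$ be the average of $\beta_{ij,t}$ in (6). Put $D=\operatorname{diag}(\bar\beta_{jj})$ and $B=\bar E-E^*(\mathbb 1+D)$. Then
$$B_{ij}=\operatorname*{avg}_t\,(1+\beta_{ij,t})\big[E_{ij}(t)-E^*_{ij}\big]+(\bar\beta_{ij}-\bar\beta_{jj})E^*_{ij}. \tag{8}$$

For the first term of (8), let $t_c$ be the last slot of the cycle containing $t$, and use
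$$|E_{ij}(t)-E^*_{ij}|\le|E_{ij}(t_c)-E^*_{ij}|+2\rho(F_t,F_{t_c}).$$
Every cycle has equal weight in every entry, and the mean of $t'-t_c$ over the cycles is at most $3T/2$. We apply Minkowski's inequality, (4), and the concavity of $t^\alpha$. The Frobenius norm of the first term then has $\langle\cdot\rangle_4$ at most
$$(1+\beta)\big[\sqrt8\,L(3T/2)^\alpha+6L\tau^\alpha\big].$$

The second term of (8) vanishes on the diagonal, so its Frobenius norm is at most $\beta\|E^*-\mathbb 1\|_F=\sqrt8\,\beta\rho(E^*)$. Let $g_k\le1$ be the largest value of $\langle\rho(M_A)\rangle_4$ in window $k$. Comparison with slot $t'-T$ gives $\langle\rho(E^*)\rangle_4\le g_k+LT^\alpha$. Altogether,
$$\big\langle\|B\|_F/\sqrt8\big\rangle_4\le b+\beta g_k . \tag{9}$$

*Recursion.* Apply the Lemma to $E^*$ with $\Delta=Z+B$. The matrix $B$ is fixed by the conditioning, under which $Z$ has mean zero, so their second moments add. With (7) and (9) this gives
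$$\langle r\rangle_2\le R+\beta g_k,\qquad \langle r\rangle_4\le\sqrt{2T_1/T}+b+\beta g_k\le\sqrt3\,R+\beta g_k .$$
The first bound of the Lemma yields $g_{k+1}\le2\sqrt3R+2\beta g_k$. Hence $g_k\le5R+(2\beta)^{k-1}$, and so $R+\beta g_k\le R_k$. The second bound of the Lemma now yields
$$\langle\rho(M_A)\rangle_2\le\langle r\rangle_2+2\langle r\rangle_4^2\le R_k+6R_k^2 .\qquad∎$$

**Collection time.** Fix $\alpha$, $V$, the setting probabilities, the intensity ratios, $\eta_A/\eta_B$ and $d/\Lambda$. Then $T_0$ and $T_1$ are $O(1/\Lambda)$. For small $\varepsilon$, choose $\tau=T$ to be the multiple of six nearest to $\Lambda^{-1}\varepsilon^{-2\alpha/(2\alpha+1)}$. Both $T_1/T$ and $b^2$ are then $O(\varepsilon^{2\alpha/(2\alpha+1)})$. No slot is sacrificed, so Theorem 1 gives
$$\limsup_{t\to\infty}\mathbb E\,\ell_t=O\big(\varepsilon^{2\alpha/(2\alpha+1)}\big). \tag{10}$$

**Limits on other schemes.** Let $\bar\ell$ be the lower limit, over long runs, of the time average of $\mathbb E\,\ell_t$.

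**Theorem 2.** *Let $V<1$. There are $c,\varepsilon_0>0$, depending only on $\alpha$ and $V$, with the following property. For $\varepsilon\le\varepsilon_0$ there is a drift obeying (4) under which every fixed-plane scheme has*
$$\bar\ell\ge c\,\varepsilon^{2\alpha/(4\alpha+1)} .$$

**Theorem 3.** *Drop the fixed-plane condition. Let Charlie make any measurement, even jointly over many slots, on the arriving light of at most $\Lambda$ photons per slot on average. There are $c,\varepsilon_0>0$, depending only on $\alpha$, with the following property. For $\varepsilon\le\varepsilon_0$ there is a drift obeying (4) under which every scheme has*
$$\bar\ell\ge c\,\varepsilon^{2\alpha/(2\alpha+1)} .$$

*Common construction.* Bob's fibre is the identity. Divide time into blocks of $n$ slots, with $n$ a multiple of four, and give each block an independent uniform sign. At position $t=0,\dots,n-1$ in a block, Alice's fibre is the rotation by $\pm2h_t$ about $\hat x$, where
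$$h_t=\tfrac L2\min(t,n-t)^\alpha,\qquad h:=\max_th_t=\tfrac L2(n/2)^\alpha .$$
Within a block, $|h_t-h_{t'}|\le\frac L2|t-t'|^\alpha$. For slots in different blocks, each of the two amplitudes is at most $L/2$ times the $\alpha$th power of their separation. So (4) holds. We will have $h\le\pi/4$.

Fix one block and the signs of all the others. Let $\ell_t^\pm$ be the losses that a given choice of controls incurs under the two signs. At least half of the slots have $h_t\ge h/2$. In these slots the triangle inequality gives
$$\ell_t^++\ell_t^-\ge\tfrac12\sin^2(2h_t)\ge\tfrac25h^2 .$$
This also holds if the slot is sacrificed.

Let $\mathcal L_\pm$ be the expected loss per slot in the block under each sign. Let $\mathrm{TV}$ be the total variation distance between the two distributions of the controls in the block. Integrating the last inequality against the minimum of these distributions gives
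$$\mathcal L:=\tfrac12(\mathcal L_++\mathcal L_-)\ge(1-\mathrm{TV})\,h^2/10 . \tag{11}$$

We show below that $\mathcal L\ge h^2/20$ whenever
$$c_p\Lambda nh^p\le1, \tag{12}$$
with $p=4$ for Theorem 2, $p=2$ for Theorem 3, and constants $c_p$.

This suffices. Since $\Lambda n=2(2h)^{1/\alpha}/\varepsilon$, condition (12) bounds $h^{p+1/\alpha}$ by a constant times $\varepsilon$. For small $\varepsilon$ it implies $h\le\pi/4$. It is also satisfied by $n=4$, for which $h\le L\le\varepsilon^\alpha$. Take the largest admissible $n$. Then $2n$ violates (12), so $h^2$ is at least a constant times $\varepsilon^{2\alpha/(p\alpha+1)}$. Averaging over signs and blocks gives both theorems.

*Proof of Theorem 2.* Condition on the past, the controls and the settings of one slot. Dark counts are independent noise and can only reduce relative entropy, so we omit them. The number $N$ of detected photons is Poisson with mean $I$ under both signs. We give the scheme the ordered list $\mathbf j=(j_1,\dots,j_N)$ of the detectors they reach.

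Let $\psi_\zeta\in\mathbb C^2\oplus\mathbb C^2$ be the normalized vector of the two users' amplitudes before any rotation, with relative phase $\zeta$. Put
$$\varrho=\int\frac{d\zeta}{2\pi}\,\big(|\psi_\zeta\rangle\langle\psi_\zeta|\big)^{\otimes N},\qquad \Pi_{\mathbf j}=\bigotimes_{i=1}^N\Big[V|j_i\rangle\langle j_i|+\tfrac{1-V}4\mathbb 1\Big],$$
where $|j\rangle$ is the mode seen by detector $j$. The BB84 Jones vectors and the detector modes are real, and complex conjugation maps $\zeta$ to $-\zeta$. Hence $\varrho$ and $\Pi_{\mathbf j}$ are real matrices.

Let $U(v)$ be the direct sum of the Jones matrices of $M_A$ and $M_B$ when Alice's fibre is the rotation by $2v$ about $\hat x$. Then
$$U(v)=e^{-ivH}U(0),\qquad H=(K\hat x\cdot\vec\sigma)\oplus0,$$
where $\vec\sigma$ denotes the Pauli matrices. The outcome probabilities are
$$P_v(\mathbf j)=\operatorname{tr}(\Pi_{\mathbf j}\varrho_v),\qquad \varrho_v=U(v)^{\otimes N}\varrho\,U(v)^{\dagger\otimes N}.$$
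Let $H_N$ be the sum of $H$ over the $N$ factors, so that $\|H_N\|\le N$. Then
$$\partial_vP_v(\mathbf j)=-i\operatorname{tr}\big(\Pi_{\mathbf j}[H_N,\varrho_v]\big).$$

In an ordinary slot, $K\hat x$ lies in the $xz$ plane, so $H$ is real. The number $\operatorname{tr}(\Pi_{\mathbf j}[H_N,\varrho])$ is then real. It is also purely imaginary, because the commutator is anti-Hermitian. It therefore vanishes, and we may replace $\varrho_v$ by $\varrho_v-\varrho$ in the derivative.

The signs of the two Jones matrices can be absorbed into $\zeta$. Choose them so that both blocks of $U(h_t)$ have nonnegative trace. A rotation by $\phi\le\pi$ then has a Jones matrix within $2\sin(\phi/4)\le\sqrt2\sin(\phi/2)$ of the identity in operator norm. For $|v|\le h_t$ it follows that
$$\|U(v)-\mathbb 1\|\le\delta:=\sqrt{2\ell_t^+}+2h .$$
Thus $\|\varrho_v-\varrho\|_1\le2N\delta$, and
$$\sum_{\mathbf j}|\partial_vP_v(\mathbf j)|\le\big\|[H_N,\varrho_v-\varrho]\big\|_1\le4N^2\delta .$$
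In a sacrificed slot the sum is at most $2N$ while $\delta\ge\sqrt2$, so the bound $4N^2\delta$ still holds.

Integration over $v$ gives $\sum_{\mathbf j}|P_{h_t}(\mathbf j)-P_{-h_t}(\mathbf j)|\le8N^2h\delta$. Every list has probability at least $[(1-V)/4]^N$. We bound relative entropy by the $\chi^2$ divergence and average over $N$, using $I^N\le\Lambda$ for $N\ge1$. The slot then contributes at most
$$64\,\Gamma\Lambda h^2\delta^2\le64\,\Gamma\Lambda h^2(4\ell_t^++8h^2),\qquad \Gamma=\sum_{N\ge1}\frac{N^4}{N!}\Big(\frac4{1-V}\Big)^N<\infty .$$

The records before the block have the same distribution under both signs. By the chain rule, the relative entropy of the whole record is at most
$$64\,\Gamma\Lambda nh^2(4\mathcal L_++8h^2).$$

Suppose $\mathcal L<h^2/20$. Then $\mathcal L_+<h^2/10$, and the relative entropy is at most $538\,\Gamma\Lambda nh^4$. With $c_4=1100\,\Gamma$ in (12), this is below $1/2$. Pinsker's inequality gives $\mathrm{TV}\le1/2$, and (11) gives $\mathcal L\ge h^2/20$, a contradiction. ∎

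*Proof of Theorem 3.* Reveal all settings and optical phases to Charlie. Consider the root fidelity, between the two signs, of everything the parties hold. It equals one at the start of the block, and their operations cannot decrease it.

Conditional on the classical controls and settings, each slot appends a pure coherent state. The two possible Jones matrices of Alice's fibre differ by at most $2h$ in norm. The two coherent states therefore have overlap of modulus at least $\exp[-\frac12\Lambda(2h)^2]$.

The fidelity at the end of the block is thus at least $e^{-2\Lambda nh^2}$, so
$$\mathrm{TV}\le\sqrt{1-e^{-4\Lambda nh^2}}\le2h\sqrt{\Lambda n}.$$
With $c_2=16$ in (12), this is at most $1/2$, and (11) applies. ∎

Table 2 collects the consequences. For every $\alpha$, a fixed-plane scheme needs at least of order $\theta^{-2}$ times more light than ours to guarantee a loss $\theta^2$.

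| | Any fixed-plane scheme | Frame hopping (optimal) |
|---|---|---|
| Loss, bounded-speed drift | $\Omega(\varepsilon^{2/5})$ | $\Theta(\varepsilon^{2/3})$ |
| Loss, $\alpha=1/2$ | $\Omega(\varepsilon^{1/3})$ | $\Theta(\varepsilon^{1/2})$ |
| Photons per slot for loss $\theta^2$ | $\Omega(L^{1/\alpha}\theta^{-4-1/\alpha})$ | $\Theta(L^{1/\alpha}\theta^{-2-1/\alpha})$ |

*Table 2: Worst-case scaling over drifts obeying (4), for fixed $V<1$.*

**Security.** Feedback during transmission needs care, because an eavesdropper can learn the controller settings [18]. We assume ideal sources and a fixed number of slots. A slot announced with $s_t\neq0$ is irrevocably rejected, and the users announce nothing about successful slots until transmission ends.

Give Eve the complete settings of each slot as soon as it is rejected. She can then compute every $C_kG_t$ and apply it herself. It is therefore enough to consider the protocol with this disclosure and no controllers.

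Each source can equivalently draw the photon number first, and then proceed as follows.

- For no photons, it postpones drawing all settings.
- For one photon, it emits half of a maximally entangled pair. Later it draws the basis and intensity, and measures the retained qubit to obtain the bit.
- For more photons, it draws the basis and bit, emits the state, and postpones drawing the intensity.

Each draw uses the appropriate conditional distribution. For a rejected slot the postponed step happens at disclosure. For a successful slot nothing depends on it during transmission, so it can happen at the end.

Now condition on the transmission transcript, the photon numbers and the draws already made. The postponed choices of the successful slots are independent of each other, of Eve and of the retained qubits, and they have their usual distributions. These are the facts behind decoy-state estimation and phase-error sampling [19]. Any security proof that relies only on them, for an arbitrary joint state with Eve, applies with its key-length formula unchanged. False values of $s_t$ can misalign the users, which is a denial of service.

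**Numerical value of the bound.** We evaluate (5) at the optimized decoy settings of [11]: intensities $0.28$, $0.07$, $0.001$, with probabilities $0.52$, $0.33$, $0.15$, at 10 MHz. We take equiprobable bases, $V=0.98$, $d=10^{-4}$ and $\eta_A=\eta_B=0.006$. This gives about $10^4$ detections per second per user, of the order reported there. We set $\alpha=1$ and read their drift figure of 0.003 rad/s as the constant $L$.

Then $\beta=1.7\times10^{-3}$, $T_0\approx4.3\times10^3$ slots and $T_1\approx2.11\times10^4$ slots. With 3 s windows and 0.3 s cycles, $T_1/T=7.05\times10^{-4}$, $b=0.0163$ and $R=0.0311$. From any initial polarization, Theorem 1 gives
$$\langle\rho(M_A)\rangle_2\le0.043\ \text{ after 3 s},\qquad \langle\rho(M_A)\rangle_2\le0.038\ \text{ after 6 s}.$$
Scaling $T$ and $\tau$ by $20^{-2/3}$ keeps the steady-state bound below 0.13 for drift twenty times faster.

The 0.13 rad of [11] is a measured value that includes hardware imperfections and reflects a chosen trigger threshold. Our figure is a guarantee within a model, so the comparison is indicative only.

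**Imperfect controllers.** Our scheme uses controllers in the same positions as [11], but they must apply prescribed rotations, which the fibre squeezers used there did not. This is a real additional requirement. The calibration is local and involves no knowledge of the fibre, and deterministic controllers exist [20].

Suppose each command is realized within $\rho$-distance $\xi$, with an error determined by the commands. Then $M$ is within $2\xi$ of its nominal value, and each probed entry changes by at most $4\xi$. This adds at most $12(1+\beta)\xi$ to $\|B\|_F$. Theorem 1 therefore holds with $b$ replaced by $b+5\xi$ and with $2\xi$ added to the right side of (5). In the example, $\xi=0.005$ gives a bound of 0.075, and $\xi=0.01$ gives about 0.12.

If each hop takes $t_s$ slots to settle, those slots can be discarded. A fraction $6t_s/\tau$ of slots is lost, and $T_0$ and $T_1$ are divided by $1-6t_s/\tau$. For 0.1 ms settling, the lost fraction in the example is 0.2%. With $\tau=T$ as in (10), it has the same order as (10) whenever $\Lambda t_s$ is bounded.

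In summary, hopping through six equivalent frames lets rejected single detections track the full rotation of each fibre, with no reference light, no pulses spent on tomography, and no disclosure by the users. The tracking error has the optimal exponent, which no fixed-plane scheme can reach at imperfect visibility. The constants in Theorem 2 are not optimized, so this separation concerns scaling and not a particular operating point. Theorem 2 does not cover bright reference light or transmitters with non-coplanar states, and our model omits polarization-dependent loss and polarization-mode dispersion. An experimental test remains to be done. Because each user's correction is local and independent of the other user's settings, the scheme should be well suited to a multi-user star network.
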